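\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\cS}{\mathcal S}
\newcommand{\ee}{\mathbf e}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bj}{\bar\jmath}

\title{Crossings, Brownian trees and the shape of random positroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A coefficient of the partition function of the PASEP counts the permutations of size $n$ with $k$ deficiencies and $m$ crossings. These index the coloop-free cells of dimension $k+m$ in the totally nonnegative Grassmannian. We describe a uniformly chosen such object when $k/n$ stays away from $0$ and $1$, and find three regimes. If $m\ll n^{3/2}/\log n$, the connectivity function of the positroid converges to the Brownian continuum random tree, and the chord diagram of the permutation to the Brownian triangulation. If $n^{3/2}\log n\ll m\ll n^2$, the connectivity function is asymptotically the distance on a large hyperbolic circle. If $m$ is of order $n^2$, the permutation has an explicit limit shape. In the last two regimes we also evaluate the coefficient up to a factor $\exp O(\log^2 n)$.
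\end{abstract}

\section{Introduction}

Postnikov \cite{P} indexed the cells of the totally nonnegative Grassmannian by decorated permutations, and Williams \cite{W} counted them by dimension. The cells without coloops correspond to ordinary permutations. Their generating polynomial is, up to a change of variables, the partition function of the partially asymmetric exclusion process (PASEP) \cite{Co,CW}. In the notation of the Matrix Ansatz \cite{DEHP} this is
$$Z_n(y,q)=y\langle W|(yD+E)^{n-1}|V\rangle,$$
where $DE-qED=D+E$, $\langle W|E=\langle W|$, $D|V\rangle=|V\rangle$ and $\langle W|V\rangle=1$.

Corteel, Josuat-Verg\`es, Prellberg and Rubey \cite{CJPR} found a closed formula for $Z_n$, and deduced the asymptotics of $[q^m]Z_n(1,q)$ for fixed $m$. But $m$ ranges up to order $n^2$, and an alternating sum says little about the objects that it counts. Our aim is to find out what these objects look like.

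A \emph{deficiency} of a permutation $\sigma$ is an index $i$ with $\sigma(i)<i$. A \emph{crossing} is a pair $(i,j)$ such that $i<j\le\sigma(i)<\sigma(j)$ or $\sigma(i)<\sigma(j)<i<j$. Let $\cS(n,k,m)$ be the set of permutations of size $n$ with $k$ deficiencies and $m$ crossings, so that $|\cS(n,k,m)|=[y^{n-k}q^m]Z_n$. Throughout, $\sigma$ is uniform in this set.

Put $f(i)=\sigma(i)$ if $\sigma(i)\ge i$ and $f(i)=\sigma(i)+n$ otherwise, and extend $f$ to $\mathbb Z$ by $f(i+n)=f(i)+n$. For integers $i\le j\le i+n$, let
$$r(i,j)=\#\{l\in(i,j]:f(l)>j\},\qquad \lambda(i,j)=r(i,j)+r(j,i+n)-k .$$
These are the rank function and the connectivity function of the positroid of $\sigma$ on cyclic intervals. The function $r$ determines $\sigma$, and $\lambda(i,j)$ is the number of elements that $\sigma$ moves out of the cyclic interval $(i,j]$. We set $\lambda(j,i)=\lambda(i,j)$. The \emph{chord diagram} of $\sigma$ is the union of the segments joining $e^{2\pi\mathrm ij/n}$ to $e^{2\pi\mathrm i\sigma(j)/n}$.

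Let $\ee$ be the normalised Brownian excursion, and
$$d_\ee(s,t)=\ee(s)+\ee(t)-2\min_{[s\wedge t,\,s\vee t]}\ee .$$
This pseudo-metric defines the Brownian continuum random tree \cite{A1}. The \emph{Brownian triangulation} \cite{A2} is the union of the segments joining $e^{2\pi\mathrm is}$ to $e^{2\pi\mathrm it}$ with $d_\ee(s,t)=0$.

\begin{theorem}\label{few}
Suppose that $k/n\to\kappa\in(0,1)$ and $m=o(n^{3/2}/\log n)$. Then
$$\left(\frac{\lambda(\lfloor ns\rfloor,\lfloor nt\rfloor)}{\sqrt{2\kappa(1-\kappa)n}}\right)_{0\le s,t\le1}\longrightarrow d_\ee$$
in distribution, for the uniform norm. Jointly, the chord diagram of $\sigma$ converges for the Hausdorff distance to the Brownian triangulation coded by $\ee$.
\end{theorem}

With more crossings the limit is deterministic. For $\rho>0$ and $\zeta>-\pi^2$, let $S(u)=\sinh(\sqrt\zeta\,u)/\sqrt\zeta$, with $S(u)=u$ when $\zeta=0$. Put
\begin{gather*}
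G(u)=\frac{\rho S(u)}{\rho S(u)+S(1-u)},\\
a=\frac1{\rho S(1)},\qquad b=\frac{\rho}{S(1)},\qquad c=\frac{\rho+\rho^{-1}-2S'(1)}{S(1)} .
\end{gather*}
We show in Proposition~\ref{exist} that, whenever $0<\mu<\kappa(1-\kappa)$, exactly one pair $(\rho,\zeta)$ satisfies
\begin{equation}\label{mom}
\int_0^1G=1-\kappa,\qquad \int_0^1G^2-\Big(\int_0^1G\Big)^2=\mu .
\end{equation}

\begin{theorem}\label{many}
Fix $\varepsilon>0$. There is a constant $K$ such that the following holds for all large $n$. Suppose that
$$\varepsilon n\le k\le(1-\varepsilon)n,\qquad n^{3/2}\log n\le m\le(1-\varepsilon)k(n-k),$$
and define $G,a,b,c$ by \eqref{mom} with $\kappa=k/n$ and $\mu=m/n^2$. Then, with probability at least $1-1/n$,
$$\left|r(i,j)-n\int_0^{(j-i)/n}(1-G)\right|\le K\sqrt n\log n\qquad\text{for all }i\le j\le i+n .$$
Moreover,
\begin{equation}\label{count}
|\cS(n,k,m)|=\frac{n!}{a^kb^{n-k}}\exp\left(\frac{2cm}{n}+\frac c2+O(\log^2n)\right).
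\end{equation}
\end{theorem}

This statement contains two different regimes.

\begin{corollary}\label{hyp}
Suppose that $k/n\to\kappa\in(0,1)$ and $n^{3/2}\log n\ll m\ll n^2$. Then, in probability and uniformly for $t-s$ in a compact subset of $(0,1)$,
$$\frac nm\,\lambda(\lfloor ns\rfloor,\lfloor nt\rfloor)-2\log\frac{n^2}m\longrightarrow\log\frac{\kappa(1-\kappa)\sin^2\pi(t-s)}{\pi^2}.$$
\end{corollary}

Thus, up to $o(1)$, $n\lambda/m$ is the distance between two points on a circle of radius $\log\big(\sqrt{\kappa(1-\kappa)}\,n^2/(\pi m)\big)$ in the hyperbolic plane.

\begin{corollary}\label{perm}
Suppose that $k/n\to\kappa$ and $m/n^2\to\mu$, with $0<\mu<\kappa(1-\kappa)$. Then $\frac1n\sum_i\delta_{(i/n,\,\sigma(i)/n)}$ converges weakly, in probability, to the measure on $[0,1]^2$ with density $g(v-u \bmod 1)$, where
$$g(u)=\frac{\rho S(1)}{(\rho S(u)+S(1-u))^2}.$$
For $\kappa=1/2$, the function $g$ is proportional to $\cosh^{-2}\big(\sqrt\zeta\,(u-\tfrac12)\big)$.
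\end{corollary}

The closest earlier results concern the height function of the PASEP and related lattice paths, for a given weight $q$. The Brownian excursion was found there by Derrida, Enaud and Lebowitz for $q=0$ \cite{DEL}, and by Bryc and Wang for fixed $q<1$ \cite{BW}; see also the recent work of Schmid and Yang \cite{SY}. Enaud and Derrida \cite{ED} treated the case where $1-q$ is of order $1/n$ by a variational problem on paths. Our function $G$ solves the same kind of Riccati equation as their density profile. Those results correspond to the single row $\lambda(0,\cdot)$. Ours concern the whole positroid, with its rank and dimension prescribed exactly.

On the combinatorial side, the case $m=0$ of Theorem~\ref{few} is about noncrossing partitions, for which the Brownian triangulation is a known limit \cite{CuK}. Matchings with few crossings are studied in \cite{FN,AP}. Corollary~\ref{perm} is an analogue for crossings of the limit shapes for inversions in \cite{St,KKRW}. That chords weighted by crossings should produce hyperbolic geometry is an idea from the physics of the double-scaled SYK model \cite{BINT,Lin}.

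The theorems can be read in any of the following languages.

\begin{prop}\label{dict}
The set $\cS(n,k,m)$ is in bijection with each of:
\begin{itemize}
\item the coloop-free positroids of rank $k$ on $n$ elements whose cell has dimension $k+m$, with $r(i,j)$ the rank of the interval $(i,j]$ \cite{P,KLS};
\item the permutation tableaux with $n-k$ rows, $k$ columns and $m$ superfluous $1$'s \cite{SW};
\item the permutations of size $n$ with $n-k-1$ ascents and $m$ occurrences of the pattern 13-2 \cite{SW,CJPR}.
\end{itemize}
\end{prop}

\noindent{\bf Remark.} Proposition~\ref{fz} below gives $m\le n\max_j\lambda(0,j)$, so Theorem~\ref{few} fails when $m\gg n^{3/2}$. The transition therefore takes place at the exponent $3/2$. We fall short of describing the transition itself: the window between $n^{3/2}/\log n$ and $n^{3/2}\log n$ is not covered. It contains the scaling in which the PASEP leads to the open KPZ equation \cite{CK}.

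The plan is as follows. Section~2 encodes permutations by labelled paths, and shows that every row of $\lambda$ is distributed as the path. Sections~3 and~4 prove the two theorems, by comparing the path first with a walk above an obstacle and then with a walk with independent steps. The corollaries are derived in Section~5.

\section{Lattice paths and rotations}

\subsection{Labelled paths}

Draw an \emph{upper arc} from $i$ to $\sigma(i)$ if $\sigma(i)\ge i$, and a \emph{lower arc} from $\sigma(i)$ to $i$ otherwise. Let $\xi_j$ and $\tau_j$ be the indicators of $\sigma(j)\ge j$ and of $\sigma^{-1}(j)\le j$, and put
$$h_j=\sum_{i\le j}(\xi_i-\tau_i),\qquad w_j=h_{j-1}+\xi_j=h_j+\tau_j .$$
Exactly $h_j$ upper arcs and $h_j$ lower arcs pass over the \emph{gap} $j$, between the points $j$ and $j+1$. Hence
\begin{equation}\label{row}
\lambda(0,j)=h_j,\qquad r(0,j)=j-\sum_{i\le j}\tau_i .
\end{equation}
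We call \emph{path} any pair $(\xi,\tau)$ of binary words of length $n$, each with $n-k$ ones, such that all $w_j\ge1$. Its steps $(\xi_j,\tau_j)$ are north-east $(1,0)$, south-east $(0,1)$, or east of two types. These are the bi-coloured Motzkin paths of \cite[Section 2.1]{CJPR}. The following encoding goes back to \cite{FZ,Co}.

\begin{prop}\label{fz}
The set $\cS(n,k,m)$ is in bijection with the triples $(\xi,\tau,x)$, where $(\xi,\tau)$ is a path and the integer labels $x_j$ satisfy $0\le x_j<w_j$ and $\sum_jx_j=m$. The labels are, in some order, the numbers of crossings in which a given arc is the one that ends first.
\end{prop}

\begin{proof}
Read the path from left to right. If $\tau_j=1$, an upper arc ends at $j$. It is one of the $w_j$ upper arcs that have started by time $j$ and have not ended before $j$. If $\xi_j=0$, a lower arc ends at $j$, and it is one of $h_{j-1}=w_j$ candidates. In both cases, record the number of candidates that started later than the chosen one. This number determines the choice, and it counts the crossings in which the chosen arc ends first.

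An east step now carries one label, a south-east step two, and a north-east step none. Move the label of the lower arc from each south-east step to the matching north-east step, which has the same value of $w$.
\end{proof}

\subsection{Rotations}

The next fact reflects the cyclic symmetry of the positive Grassmannian \cite{P,Co}. We check it directly.

\begin{prop}\label{rot}
Conjugation by the cycle $(1\,2\,\cdots\,n)$ preserves $\cS(n,k,m)$. Consequently the law of the sequence $\big(r(i,i+j),\lambda(i,i+j)\big)_{0\le j\le n}$ does not depend on $i$.
\end{prop}

\begin{proof}
Conjugation translates the graph of $f$ along the diagonal. So it preserves $k=\frac1n\sum_{i=1}^n(f(i)-i)$, and also the number $\operatorname{inv}f$ of pairs $i<j$ with $1\le i\le n$ and $f(i)>f(j)$. It suffices to show that $\operatorname{inv}f=k(n-k)-k-m$.

Let $N_1$ be the number of nested pairs of arcs on the same side. Let $N_2$ be the number of pairs $(i,j)$ with $\sigma(i)<i$, $\sigma(j)\ge j$, $j<i$ and $\sigma(i)<\sigma(j)$. Two arcs on the same side give one inversion of $f$ if they are nested, and none otherwise. A lower arc and an upper arc give exactly one inversion, unless they are counted by $N_2$. Thus
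$$\operatorname{inv}f=N_1+k(n-k)-N_2.$$
Sorting pairs of arcs according to the one that ends first gives
$$m+N_1=\sum_{\xi_j=0}(w_j-1)+\sum_{\tau_j=1}(w_j-1),\qquad N_2=\sum_{\xi_j=0}w_j+\sum_{\tau_j=1}(w_j-1).$$
Therefore $m+N_1=N_2-k$, as required.
\end{proof}

\subsection{A local estimate}

We will need three times to prescribe the exact value of a sum.

\begin{lem}\label{local}
Let $X$ be a sum of at most $n$ independent variables, each supported on an interval of at most $n$ integers, with probabilities in geometric progression. Let $\PP_t$ be the law tilted by $e^{tX}$. Let $l$ be an integer and $d=|l-\EE X|$.
\begin{itemize}
\item If $d=0$, then $\PP(X=l)\ge n^{-4}$.
\item If $V>0$ and $\operatorname{Var}_tX\ge V$ for $|t|\le d/V$, then $\PP(X=l)\ge n^{-4}e^{-d^2/V}$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $d=0$, and let $R=n(n-1)$. We have
$$\PP(X<l)\le\EE(X-l)^-=\EE(X-l)^+\le R\,\PP(X\ge l).$$
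So some integer $l'\ge l$ has probability at least $(R+1)^{-2}\ge n^{-4}$. Likewise some $l''\le l$ does. The law of $X$ is a convolution of log-concave sequences, hence unimodal, and the first claim follows.

In the second case there is a $t$ with $|t|\le d/V$ and $\EE_tX=l$. By the first claim and Jensen's inequality,
$$\PP(X=l)=\PP_t(X=l)\,\EE e^{t(X-l)}\ge n^{-4}e^{-|t|d}.\qedhere$$
\end{proof}

\section{Few crossings: a proof using obstacles}

In this section $k/n\to\kappa$ and $m=o(n^{3/2}/\log n)$. We write $s_n=\sqrt{2\kappa(1-\kappa)n}$.

\subsection{The height of the path}

Let $\nu_j$ be the number of steps among the first $j$ that are not east steps.

\begin{lem}\label{pattern}
In probability, $\frac1n\max_j|\nu_j-2\kappa(1-\kappa)j|\to0$.
\end{lem}

\begin{proof}
A path has at most $B=\binom{m+n-1}m$ labellings. We first bound $|\cS(n,k,m)|$ from below. Let $R=\lfloor n^{3/4}\rfloor$ and $n'=n-2R$. Consider the paths that start with $R$ north-east steps, end with $R$ south-east steps, and stay at height at least $R$ in between. Every pair of middle words has a cyclic shift that stays at height at least $R$. So there are at least $\frac1n\binom{n'}{k-R}^2=e^{-o(n)}\binom nk^2$ such paths.

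Give the label $0$ to the first and last $R$ steps. There are
$$\binom{m+n'-1}m\ge B\Big(\frac{n'}{m+n}\Big)^{2R}=Be^{-o(n)}$$
ways to distribute $m$ among the other steps. The proportion in which some label is at least $R$ is at most $n\big(\frac m{m+n'-1}\big)^R=o(1)$. All the remaining distributions are valid labellings. Hence $|\cS(n,k,m)|\ge e^{-o(n)}B\binom nk^2$.

It follows that the probability of any given path is at most $e^{o(n)}$ times its probability when all the $\xi_j,\tau_j$ are independent Bernoulli variables of mean $1-k/n$. Under that law, a deviation of $\nu_j$ of order $n$ has exponentially small probability.
\end{proof}

Now condition on the labels and on the sequence $(\xi_j+\tau_j)_j$, which gives the positions and types of the east steps. Deleting the east steps leaves a simple bridge $Y_0,\dots,Y_{\nu_n}$, with $h_j=Y_{\nu_j}$.

For a north-east or south-east step, the condition $x_j<w_j$ says that both ends have height at least $x_j$. For an east step it says that the height is at least $x_j$ or $x_j+1$, according to the type. So $Y$ is uniform in the set $\mathcal Y(o)$ of bridges lying weakly above a fixed \emph{obstacle} $o$, where
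$$0\le o_i\le1+\max_jx_j.$$

The set $\mathcal Y(o)$ is a distributive lattice for the pointwise order. If $o\le o'$, then $\mathcal Y(o')$ is an increasing subset of it. By the FKG inequality \cite{FKG}, raising the obstacle therefore raises $Y$ stochastically. In particular, $Y$ dominates a uniform Dyck path $Y^-$ of length $\nu_n$. By Kaigh's theorem \cite{Ka}, a uniform Dyck path of length $N$, with time divided by $N$ and space by $\sqrt N$, converges in distribution to $\ee$.

\begin{lem}\label{labels}
There is a sequence $L=o(\sqrt n)$ such that $\max_jx_j<L$ with probability tending to $1$.
\end{lem}

\begin{proof}
We may assume that $m>0$. Put
$$\theta_0=\frac n{20(m+n)},\qquad T=\lceil1/\theta_0\rceil,\qquad L=\lceil6\log n/\theta_0\rceil.$$
Both $T$ and $L$ are $o(\sqrt n)$. By Lemma~\ref{pattern} and the comparison with $Y^-$, with probability tending to $1$ at least $n/2$ of the $w_j$ are at least $T$. Fix such a path.

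Take independent labels, with $x_j$ distributed proportionally to $e^{-\theta x}$ on $[0,w_j)$, and let $X$ be their sum. Conditioning on $X=m$ gives the uniform labelling. The mean of a label increases with $w_j$. For $\theta=\theta_0$ and $w_j=T$, every value has probability at least $1/(eT)$, so the mean is at least $(T-1)/(2e)\ge1/(10\theta_0)$. Thus $\EE X>m$ at $\theta_0$, and $\EE X=m$ for some $\theta>\theta_0$. For this $\theta$, Lemma~\ref{local} gives
$$\PP(\max_jx_j\ge L\mid X=m)\le n^4\cdot ne^{-\theta L}\le1/n .\qedhere$$
\end{proof}

\begin{prop}\label{height}
The process $(h_{\lfloor nt\rfloor}/s_n)_{0\le t\le1}$ converges in distribution to $\ee$.
\end{prop}

\begin{proof}
If $\max_jx_j<L$, then $o_i\le o_i':=\min(L,i,\nu_n-i)$. We can therefore couple $Y^-\le Y\le Y^+$, with $Y^+$ uniform in $\mathcal Y(o')$. The bridge $Y^+$ consists of $L$ steps up, a uniform Dyck path, and $L$ steps down. Since $L=o(\sqrt n)$, both $Y^-$ and $Y^+$ converge to $\ee$ after rescaling.

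Any joint limit of $(Y^-,Y^+)$ is an ordered pair of processes with the same law, so the two are equal. Hence $Y$ also converges to $\ee$. We conclude with Lemma~\ref{pattern}.
\end{proof}

\subsection{The proof}

For $0\le i\le j\le n$ let $d_h(i,j)=h_i+h_j-2\min_{i\le l\le j}h_l$. The number $\lambda(i,j)$ is half the number of arcs that pass over exactly one of the gaps $i$ and $j$. So $\lambda$ satisfies the triangle inequality. On each side, at most $\min_{i\le l\le j}h_l$ arcs pass over both gaps, and therefore
$$\lambda\ge d_h .$$

Fix $s<t$, and let $i=\lfloor ns\rfloor$, $j=\lfloor nt\rfloor$. By Propositions~\ref{rot} and~\ref{height}, $\lambda(i,j)/s_n$ converges in law to $\ee(t-s)$, while $d_h(i,j)/s_n$ converges in law to $d_\ee(s,t)$. The re-rooting invariance of the excursion \cite{DL} states in particular that $d_\ee(s,t)$ has the law of $\ee(t-s)$. The two sequences are thus ordered and have the same limit law. Their difference tends to $0$ in probability.

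To make this uniform, cut $[0,n]$ at the points $\lfloor ln/N\rfloor$, for $0\le l\le N$. By Proposition~\ref{rot}, the probability that some point is at $\lambda$-distance more than $\delta s_n$ from the preceding cut point has limit superior at most
$$N\,\PP\big(\max\nolimits_{[0,2/N]}\ee\ge\delta\big).$$
This tends to $0$ as $N\to\infty$, because $\ee$ is distributed as the norm of a three-dimensional Brownian bridge. The triangle inequalities for $\lambda$ and $d_h$ now give $\max|\lambda-d_h|/s_n\to0$ in probability. This proves the first assertion of Theorem~\ref{few}.

We turn to the chord diagram. Consider an arc with ends $u<v$, and the arcs on its side that pass over the gap $v-1$. Those that start at or before $u$ pass over all the gaps $u,\dots,v-1$. The others are counted by its label. By Lemma~\ref{labels}, with probability tending to $1$,
$$h_{v-1}-\min_{u\le l<v}h_l<L\qquad\text{for all such arcs.}$$
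The mirror image $i\mapsto n+1-\sigma^{-1}(n+1-i)$ of $\sigma$ is also uniform in $\cS(n,k,m)$, so the same bound holds for $h_u$. Hence $d_h(u,v-1)=o(\sqrt n)$, uniformly over the arcs. By Skorokhod's theorem we may assume that all the convergences obtained so far are almost sure. Then every limit of chords of $\sigma$ belongs to the Brownian triangulation.

Conversely, call a pair $s<t$ \emph{strict} if $\ee(s)=\ee(t)<\ee(u)$ for all $u\in(s,t)$. For $i<i'<j'<j$, the number of arcs joining $(i,i']$ to $(j',j]$ is
$$\lambda(i,j')+\lambda(i',j)-\lambda(i,j)-\lambda(i',j').$$
Take for $i,i',j',j$ the integer parts of $ns$, $n(s+\delta)$, $n(t-\delta)$ and $nt$, where $(s,t)$ is strict and $\delta$ is small. After division by $s_n$, this number tends to $2\big(\min_{[s+\delta,t-\delta]}\ee-\ee(s)\big)>0$. So every strict pair gives a limit of chords of $\sigma$.

Finally, suppose that $s<t$ and $d_\ee(s,t)=0$, but that the pair is not strict. Then $\ee(s)$ is the value of a local minimum inside $(s,t)$. The local minima of $\ee$ are almost surely distinct, so neither $s$ nor $t$ is one. As $z\uparrow\ee(s)$, the ends of the component of $\{\ee>z\}$ containing $[s,t]$ form strict pairs converging to $(s,t)$. Points of the circle are limits of ends of chords. This completes the proof of Theorem~\ref{few}. \qed

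\section{Many crossings: a proof using independent steps}

\subsection{The profile}

With the notation of the introduction, put
\begin{gather*}
\ell(x)=ax+b(1-x),\qquad P(x)=\ell(x)-cx(1-x),\qquad \eta=2\log\rho,\\
z(u)=\log\frac{G(u)}{1-G(u)},\qquad h(u)=\int_0^u\big(G(1-v)-G(v)\big)\,dv .
\end{gather*}
Expressions that are singular at $c=0$ are understood by continuity. The addition formulae
\begin{gather*}
S'(u)S(1-u)+S(u)S'(1-u)=S(1),\\
S(u)^2+S(1-u)^2+2S'(1)S(u)S(1-u)=S(1)^2
\end{gather*}
give
\begin{equation}\label{ode}
z'(u)=\frac{S(1)}{S(u)S(1-u)},\qquad G'=P(G).
\end{equation}
We also have $z(u)+z(1-u)=\eta$, that is, $G(1-u)=b(1-G(u))/\ell(G(u))$.

\begin{prop}\label{exist}
If $0<\mu<\kappa(1-\kappa)$, then \eqref{mom} has a unique solution $(\rho,\zeta)$, and it depends continuously on $(\kappa,\mu)$.
\end{prop}

\begin{proof}
A polynomial $ax+b(1-x)-cx(1-x)$ is positive on $[0,1]$ exactly when $a,b>0$ and $a+b-c>-2\sqrt{ab}$. The equations
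\begin{equation}\label{param}
\rho^2=b/a,\qquad 2\cosh\sqrt\zeta=(a+b-c)/\sqrt{ab}
\end{equation}
then define a pair $(\rho,\zeta)$, and the polynomial is proportional to the corresponding $P$. By \eqref{ode}, $\int_0^1G^i\,du=\int_0^1x^i\,dx/P(x)$. So the pairs $(\rho,\zeta)$ correspond bijectively to the positive polynomials $P$ of degree at most $2$ with $\int_0^1dx/P=1$.

Let $\beta$ be the Beta law with mean $1-\kappa$ and variance $\mu$. We must solve $\int_0^1x^i\,dx/P=\int x^i\,d\beta$ for $i=0,1,2$. As in the classical maximum entropy problem, these are the critical point equations of
$$\Phi(P)=\int P\,d\beta-\int_0^1\log P\,dx .$$
On the cone of nonzero polynomials of degree at most $2$ that are nonnegative on $[0,1]$, the function $\Phi$ is strictly convex and lower semicontinuous. It tends to $\infty$ at $0$ and at infinity, so it has a unique minimiser. If $P$ has a zero in $[0,1]$, then $\int dx/P=\infty$, and adding a small constant decreases $\Phi$. The minimiser is therefore positive, and is the only critical point. Continuity follows from the implicit function theorem.
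\end{proof}

\begin{lem}\label{ident}
We have
\begin{equation}\label{ids}
e^{ch}=\frac{\ell(G)}{P(G)}=1+\frac c{z'},\qquad c^2\mu=c+\zeta-\frac{\eta^2}4,\qquad\int_0^1hz'\,du=1-c\mu .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{ode}, the derivative of $\log(\ell(G)/P(G))$ is
$$c\Big(1-2G-\frac{(a-b)G(1-G)}{\ell(G)}\Big)=c\big(G(1-u)-G(u)\big).$$
Together with $z'=P(G)/(G(1-G))$, this gives the first identity.

Write $P=cx^2+px+b$, whose discriminant is $p^2-4bc=4\zeta$, and let $M_i=\int_0^1G^i$. Integrating $G'=P(G)$ and $(\log P(G))'=P'(G)$ gives
$$cM_2+pM_1+b=1,\qquad 2cM_1+p=-\eta.$$
The second identity follows, since $\mu=M_2-M_1^2$.

For the third, the substitution $x=G(u)$ gives
$$c\int_0^1hz'\,du=F:=\int_0^1\log\frac{\ell(x)}{P(x)}\,\frac{dx}{x(1-x)}.$$
Now let $c$ vary with $a$ and $b$ fixed, and define $\zeta$ by \eqref{param}. Then $dF/dc=I:=\int_0^1dx/P$. The polynomial $IP$ is the one attached to $(\rho,\zeta)$, so $I\sqrt{ab}\,S(1)=1$. Differentiating \eqref{param} therefore gives $d\zeta/dc=-I$, and $F+\zeta$ is constant. At $c=0$ it equals $\eta^2/4$. Hence $F=\eta^2/4-\zeta=c-c^2\mu$.
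\end{proof}

From now on we assume the hypotheses of Theorem~\ref{many}. The constants implied by $O$, $\lesssim$ and $\asymp$ depend only on $\varepsilon$. Put $\gamma=1/S(1)$ and $\bar u=\min(u,1-u)$.

\begin{lem}\label{bounds}
We have $\rho\asymp1$, $|\zeta|\lesssim1$, $1\lesssim\gamma\lesssim\sqrt n/\log n$ and $|c|\lesssim\gamma$. If $\gamma$ exceeds an absolute constant $\gamma_0$, then $c\ge2\gamma$. Moreover,
$$z'(u)\asymp\frac1{\bar u(1+\gamma\bar u)},\qquad \min(\bar u,1/\gamma)\lesssim h(u)\le\bar u ,$$
and for $u\le1/2$ both $G(u)$ and $1-G(1-u)$ are $\asymp\gamma u/(1+\gamma u)$.
\end{lem}

\begin{proof}
By \eqref{mom}, $\int G(1-G)=\kappa(1-\kappa)-\mu\gtrsim1$. If $\zeta>0$, then $z'\ge2\sqrt\zeta$, so $\int G(1-G)=\int G'/z'\le1/(2\sqrt\zeta)$. Thus $\zeta$ is bounded above.

In this range of $\zeta$ we have $S(1)\lesssim1$ and $S(u)\asymp u(1-u+S(1))$. Near $\zeta=-\pi^2$ this comes from $\sin v\asymp v(\pi-v)$ on $[0,\pi]$, and elsewhere it is clear. In particular $u\lesssim S(u)/S(1-u)\lesssim1/(1-u)$. As $\varepsilon\le\int G\le1-\varepsilon$, it follows that $\rho\asymp1$. The estimates for $z'$ and $G$ and the bound $|c|\lesssim\gamma$ are now immediate.

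If $\gamma$ is large, then $\zeta$ is close to $-\pi^2$, so $S'(1)\le0$ and $c\ge2\gamma$. In that case the second identity of \eqref{ids} gives $\gamma\lesssim1/\mu\le\sqrt n/\log n$.

Finally, $h\le\bar u$ because $|h'|\le1$ and $h(0)=h(1)=0$. The first identity of \eqref{ids} gives $h\ge1/z'$ if $c\le0$, and $h\ge\frac12\min(1/z',1/c)$ if $c>0$.
\end{proof}

\subsection{The comparison}

Put $\theta=c/n$, $q=e^{-\theta}$ and $y=\rho^2$. For real $w>0$, let $[w]=(1-q^w)/(1-q)$ and $\varphi(w)=\log[w]$. Then
$$\varphi'(w)=\frac\theta{e^{\theta w}-1},\qquad -\varphi''(w)=\varphi'(w)\big(\varphi'(w)+\theta\big)=\frac{\theta^2}{4\sinh^2(\theta w/2)}\le\frac1{w^2}.$$
Let $H(x)=nh(x/n)$ and $Z(x)=z(x/n)$. The first identity of \eqref{ids} says that $\varphi'(H)=Z'$. For a path and $1\le j<n$, define
$$B_j=\int_{j-1/2}^{j+1/2}\Big(\varphi(H(x))+\varphi'(H(x))\big(w_j-H(x)\big)-\varphi(w_j)\Big)dx .$$
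Since $\varphi$ is concave, $B_j\ge0$.

Let $u_j=(j-\frac12)/n$. Let $Q$ be the law under which all the $\xi_j$ and $\tau_j$ are independent Bernoulli variables, of means $G(1-u_j)$ and $G(u_j)$ respectively. Since $G$ is monotone, uniformly in $j$,
\begin{equation}\label{means}
\EE_Q\sum_{i\le j}\tau_i=n\int_0^{j/n}G+O(1),\qquad\EE_Qh_j=H(j)+O(1).
\end{equation}

\begin{lem}\label{compare}
Let $\Lambda=n!\,a^{-n}\exp(cm/n+c/2)$. For every path,
$$y^{n-k}\prod_{j=1}^n[w_j]=\Lambda\,Q(\xi,\tau)\exp\Big(-\sum_{j<n}B_j+O(\log n)\Big).$$
\end{lem}

\begin{proof}
Write $z_j=z(u_j)$ and $A(u)=\log\big((1-G(u))(1-G(1-u))\big)$. The log-odds of $\tau_j$ and $\xi_j$ under $Q$ are $z_j$ and $\eta-z_j$. Since $h_0=h_n=0$, summation by parts gives
$$\log Q(\xi,\tau)=\eta(n-k)+\sum_{j<n}h_j(z_{j+1}-z_j)+\sum_{j\le n}A(u_j).$$
We have $w_n=1$, so the definition of $B_j$ gives
$$\sum_{j\le n}\varphi(w_j)=\int_{1/2}^{n-1/2}\big(\varphi(H)-HZ'\big)dx+\sum_{j<n}w_j(z_{j+1}-z_j)-\sum_{j<n}B_j .$$
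Replacing $w_j$ by $h_j$ on the right costs at most $z_n-z_1=O(\log n)$.

Next, $(1-e^{-ch})/c=G(1-G)/\ell(G)=e^{A}/a$. Therefore
$$\varphi(H(nu))=\log n+A(u)-\log a+\theta/2+O(\theta^2).$$
The function $A$ is a sum of two monotone functions, each $O(\log n)$ on $[u_1,u_n]$. So the sum and the integral of $A$ differ by $O(\log n)$. Finally $hz'\lesssim1$, and \eqref{ids} gives $\int_{1/2}^{n-1/2}HZ'=n(1-c\mu)+O(1)$. Combining these facts with Stirling's formula and $n\theta^2=O(1)$ proves the lemma.
\end{proof}

It remains to find enough paths for which the $B_j$ are small and the labels can sum to $m$. Let
$$J=\lceil\log^2n\rceil,\qquad \bj=\min(j,n-j),\qquad \delta_j=6\sqrt{\bj\log n}.$$
Call a pair $(\xi,\tau)$ \emph{good} if:
\begin{itemize}
\item its first $J$ steps are north-east and its last $J$ steps are south-east;
\item both words have $n-k$ ones;
\item $|h_j-H(j)|\le\delta_j$ whenever $\bj>J$.
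\end{itemize}
By Lemma~\ref{bounds}, uniformly for $\bj>J$,
\begin{equation}\label{tube}
\delta_j=o(H(j)),\qquad\theta\delta_j=o(1).
\end{equation}
In particular, a good pair is a path.

\begin{lem}\label{good}
We have $Q(\mathrm{good})\ge n^{-9}$. Every good path satisfies $\sum_jB_j=O(\log^2n)$.
\end{lem}

\begin{proof}
By Lemma~\ref{bounds}, the first condition fails with probability $O(\gamma J^2/n)=o(1)$. Given that it holds, $\sum\xi_j$ and $\sum\tau_j$ are independent, with means $n-k+O(1)$. Their variances are $\gtrsim n$ under every tilt with $|t|\le1$, because $G(1-G)\asymp1$ on $[\frac14,\frac34]$. By Lemma~\ref{local}, the first two conditions hold together with probability $\gtrsim n^{-8}$.

When $h_n=0$, the height $h_j$ is, up to sign, the sum of the $\bj$ increments on the shorter side of $j$. By \eqref{means} and Hoeffding's inequality, the probability that $h_n=0$ and the third condition fails is at most $n^{-10}$. This proves the first claim.

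Now take a good path. If $\bj\le J$, then $w_j$ and $H(x)$ are both $\asymp\bj$ for $|x-j|\le\frac12$. The bound $|\varphi''(w)|\le w^{-2}$ gives $B_j=O(1)$. If $\bj>J$, then \eqref{tube} and Lemma~\ref{bounds} show that, for $w$ between $w_j$ and $H(x)$,
$$|\varphi''(w)|\lesssim|\varphi''(H(x))|=Z'(x)\big(Z'(x)+\theta\big)\lesssim\bj^{\,-2}.$$
Hence $B_j\lesssim\delta_j^2/\bj^{\,2}\lesssim\log n/\bj$. Summing over $j$ gives the second claim.
\end{proof}

Given a path, let $X$ be the sum of independent labels, with $x_j$ distributed proportionally to $q^x$ on $[0,w_j)$.

\begin{lem}\label{exact}
For every good path, $\PP(X=m)\ge n^{-O(1)}$.
\end{lem}

\begin{proof}
We have $\EE X=\sum_jM(w_j)$, where
$$M(w)=\frac1{e^\theta-1}-\frac w{e^{\theta w}-1}.$$
By \eqref{ids},
$$\int_0^nM(H(x))\,dx=O(n)+\frac{n^2}c\int_0^1(1-hz')\,du=m+O(n).$$
The derivative $M'(w)$ equals $(ve^v-e^v+1)/(e^v-1)^2$ at $v=\theta w$. It lies in $(0,1)$, and is $\lesssim e^{-v/2}$ for $v\ge0$. If $\gamma>\gamma_0$, then $e^{ch(u)}\ge c/z'(u)\gtrsim(\gamma\bar u)^2$. So, whatever the size of $\gamma$, for $\bj>J$ and $|x-j|\le\frac12$ we have $M'(w)\lesssim n/(\gamma\bj)$ between $w_j$ and $H(x)$. Consequently
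$$d:=|\EE X-m|\lesssim n+J^2+\sum_{j<n}\frac{n\,\delta_j}{\gamma\bj}\lesssim\frac{n^{3/2}\sqrt{\log n}}\gamma .$$

Now tilt by $t$, with $|t|\le\gamma/n$. If $\bj\ge n/4$, then $w_j\gtrsim n/\gamma$, and the probabilities of $x_j$ have ratio $e^{t-\theta}$ with $|t-\theta|\lesssim\gamma/n$. Each value of $x_j$ thus has probability $O(\gamma/n)$, which forces its variance to be $\gtrsim(n/\gamma)^2$. So $\operatorname{Var}_tX\ge V$ for some $V\asymp n^3/\gamma^2$. Since $d/V=o(\gamma/n)$ and $d^2/V=O(\log n)$, Lemma~\ref{local} applies.
\end{proof}

\subsection{The proof}

For a set $\mathcal A$ of paths, let $N(\mathcal A)$ be the number of permutations in $\cS(n,k,m)$ whose path lies in $\mathcal A$. By Proposition~\ref{fz},
$$y^{n-k}q^mN(\mathcal A)=\sum_{(\xi,\tau)\in\mathcal A}y^{n-k}\prod_j[w_j]\cdot\PP(X=m).$$
By Lemma~\ref{compare}, the right-hand side is at most $n^{O(1)}\Lambda\,Q(\mathcal A)$. When $\mathcal A$ is the set of good paths, Lemmas~\ref{compare}, \ref{good} and~\ref{exact} show that it is at least $\Lambda e^{-O(\log^2n)}$. Therefore
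$$|\cS(n,k,m)|=\Lambda\,y^{k-n}q^{-m}e^{O(\log^2n)}.$$
Since $y=b/a$ and $q^{-m}=e^{cm/n}$, this is \eqref{count}. The same two bounds show that
$$\PP\big(\text{the path of $\sigma$ lies in }\mathcal A\big)\le e^{O(\log^2n)}\,Q(\mathcal A).$$

Let $\mathcal A$ be the set of paths such that $\big|\sum_{i\le j}\tau_i-n\int_0^{j/n}G\big|>K\sqrt n\log n$ for some $j$. By \eqref{means} and Hoeffding's inequality, $Q(\mathcal A)\le2n\exp(-K^2\log^2n)$. For $K$ large enough, the path of $\sigma$ thus lies in $\mathcal A$ with probability at most $n^{-2}$. By \eqref{row}, this is the required estimate for $r(0,\cdot)$. Proposition~\ref{rot} and a union bound over the $n$ rotations finish the proof of Theorem~\ref{many}. \qed

\section{Applications}

By the definition of $\lambda$, Theorem~\ref{many} implies that with probability at least $1-1/n$,
\begin{equation}\label{lam}
\lambda(i,j)=n\,h\Big(\frac{j-i}n\Big)+O(\sqrt n\log n)\qquad\text{for all }i\le j\le i+n,
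\end{equation}
where, by \eqref{ode} and \eqref{ids},
$$h(u)=\frac1c\log\Big(1+\frac{c\,S(u)S(1-u)}{S(1)}\Big).$$

\begin{proof}[Proof of Corollary~\ref{hyp}]
Here $\mu\to0$. If $\gamma$ stayed bounded along a subsequence, then $(\rho,\zeta)$ would remain in a compact subset of its domain, where $\mu$ is bounded away from $0$. So $\gamma\to\infty$ and $\zeta\to-\pi^2$. Consequently $S(u)\to\sin(\pi u)/\pi$, and $G(u)-\rho/(1+\rho)\to0$ for $0<u<1$.

By \eqref{mom}, $\rho/(1+\rho)\to1-\kappa$. Hence
$$cS(1)=\rho+\rho^{-1}-2S'(1)\longrightarrow\frac1{\kappa(1-\kappa)}.$$
By \eqref{ids}, $c\mu=1+O(1/c)$. Therefore, uniformly on compact subsets of $(0,1)$,
$$\frac{h(u)}\mu=2\log\frac1\mu+\log\frac{\kappa(1-\kappa)\sin^2\pi u}{\pi^2}+o(1).$$
The error term of \eqref{lam}, multiplied by $n/m$, tends to $0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{perm}]
For $i\le j\le i+n$, the number of points $(l,f(l))$ with $l>i$ and $f(l)\le j$ is $j-i-r(i,j)$. By Theorem~\ref{many} and Proposition~\ref{exist}, it equals $n\int_0^{(j-i)/n}G+o(n)$.

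Consider the measure with density $G'(v-u)$ on the strip $0\le v-u\le1$. For $s\le t\le s+1$, it gives mass $\int_0^{t-s}G$ to the quadrant $\{u>s,\ v\le t\}$. By inclusion and exclusion, the rescaled points of $f$ give asymptotically the right mass to every rectangle inside the strip. Both measures have mass $1$ per period, so no mass is lost at the boundary. Reducing modulo $1$ gives the result, since $G'=G(1-G)z'=g$.

If $\kappa=1/2$, then $\rho=1$. Indeed $\int G$ increases strictly with $\rho$, and equals $1/2$ at $\rho=1$. In that case $S(u)+S(1-u)=2S(\frac12)\cosh\big(\sqrt\zeta\,(u-\frac12)\big)$.
\end{proof}

The word $\xi$ describes the border of the permutation tableau of $\sigma$ \cite{SW}. Since $\sum_{i\le j}\xi_i=h_j+\sum_{i\le j}\tau_i$, equations \eqref{row} and \eqref{lam} also give the limit shape of the tableau.

\begin{corollary}
Under the hypotheses of Theorem~\ref{many}, take a uniform permutation tableau with $n-k$ rows, $k$ columns and $m$ superfluous $1$'s. With probability at least $1-1/n$, for all $j$, the number of vertical steps among the first $j$ steps of its border is
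$$n\int_0^{j/n}G(1-v)\,dv+O(\sqrt n\log n).$$
\end{corollary}

Finally, we return to the pattern 13-2, whose distribution was estimated in \cite{CJPR} for a fixed number of occurrences. Proposition~\ref{dict} gives the following.

\begin{corollary}
Under the hypotheses of Theorem~\ref{many}, the number of permutations of size $n$ with $n-k-1$ ascents and $m$ occurrences of 13-2 is given by the right-hand side of \eqref{count}.
\end{corollary}

\end{document}
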